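\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\An}{\mathbb A_n^+}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bE}{\mathbf E}
\newcommand{\sC}{\mathsf C}
\newcommand{\uu}{\underline u}
\newcommand{\uv}{\underline v}
\newcommand{\ux}{\underline x}
\newcommand{\uy}{\underline y}
\newcommand{\uz}{\underline z}
\newcommand{\urho}{\underline\rho}
\newcommand{\ukap}{\underline\kappa}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\renewcommand{\d}{\mathrm d}
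\renewcommand{\epsilon}{\varepsilon}

\title[The limit of area-tilted polymers: a short proof]
{A short proof of the limit theorem for Brownian polymers with geometric area tilts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider $n$ ordered Brownian bridges on $[-T,T]$ above a hard wall, penalized by their
areas with geometrically increasing coefficients. Dembo, Lubetzky and Zeitouni proved, by
spectral methods, that free and zero boundary conditions give the same limit as
$T\to\infty$. We give a short proof of their theorem in its full generality. Bending the
wall into a shallow parabola lifts it above the boundary data, and amounts to a small
decrease of the area tilts, which Brownian scaling undoes. The free ensemble is thereby
squeezed between the zero boundary ensemble and a vanishingly small deformation of it.
\end{abstract}

\maketitle

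\section{Introduction}\label{sec:intro}

A low temperature interface that must stay above a hard wall lifts away from the wall, so as
to make room for downward fluctuations. For the $(2+1)$-dimensional Solid-On-Solid model in
a box of side $L$, Bricmont, El Mellouki and Fr\"ohlich~\cite{BEF86} showed that the
resulting height has order $\log L$, and Caputo et al.~\cite{CLMST16} described the surface
through its nested level lines. Along the sides of the box these lines resemble ordered
random walks. Each one pays for the area beneath it, at a price that is multiplied by a
constant from one line to the next.

A single walk of this kind scales to the Ferrari--Spohn diffusion~\cite{FS05,ISV15}. For the
whole stack, Caputo, Ioffe and Wachtel~\cite{CIW19a,CIW19b} proposed a Brownian model,
constructed its limit under zero boundary conditions, and conjectured that free boundary
conditions lead to the same limit. Dembo, Lubetzky and Zeitouni~\cite{DLZ} proved this when
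the length of the interval is sent to infinity before the number of lines. This note gives a
simpler proof of their theorem.

We follow the notation of~\cite{DLZ}. Fix $\fa>0$ and $\fb>1$, let $I_T=[-T,T]$, and put
\begin{gather*}
\An=\{\ux\in\R^n:\ x_1>\dots>x_n>0\}\,,\qquad \cA_{I_T}(Y)=\int_{-T}^T Y(t)\,\d t\,,\\
\Omega_n^{I_T}=\{X\in\sC(I_T;\R^n):\ X(t)\in\An\text{ for all }t\in I_T\}\,.
\end{gather*}
Let $\bE_n^{\ux,\uy,I_T}$ be the path measure of $n$ independent Brownian bridges on $I_T$
from $\ux$ to $\uy$, taken with total mass $(4\pi T)^{-n/2}e^{-\|\uy-\ux\|^2/(4T)}$. The
ensemble with boundary data $\ux,\uy\in\An$ is the probability measure
\begin{equation}\label{eq:model}
\P_n^{\ux,\uy,I_T}(\Gamma)=\frac1{Z_n^{\ux,\uy,I_T}}\,
\bE_n^{\ux,\uy,I_T}\Big[\mathbf 1_\Gamma\,\mathbf 1_{\Omega_n^{I_T}}\,
e^{-\sum_{i=1}^n\fa\fb^{i-1}\cA_{I_T}(X_i)}\Big]\,,
\end{equation}
where $Z_n^{\ux,\uy,I_T}$ is the normalizing constant. The two measures to be compared are
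as follows.
\begin{enumerate}[(a)]
\item \emph{Zero boundary conditions}: $\mu^0_{n,T}$ is the weak limit of
$\P_n^{\epsilon\ux,\epsilon\uy,I_T}$ as $\epsilon\downarrow0$. This limit exists and does
not depend on $\ux,\uy\in\An$ (see~\cite{CIW19b} and~\cite[\S1]{DLZ}).
\item \emph{Free boundary conditions}: given a $\sigma$-finite measure $\Theta_n$ with
$\Theta_n(\An)>0$,
\begin{equation}\label{eq:free}
\mu^\ff_{n,T}=\frac1{\cZ^\ff_{n,T}}\int_{\An}\int_{\An}
Z_n^{\ux,\uy,I_T}\,\P_n^{\ux,\uy,I_T}\;\Theta_n(\d\ux)\Theta_n(\d\uy)\,,
\end{equation}
where $\cZ^\ff_{n,T}$ is the normalizing constant.
\end{enumerate}
Paths on $I_T$ are continued as constants on either side of it. All these measures then live
on $\sC(\R;\R^n)$, with the topology of locally uniform convergence. When $n\to\infty$, weak
convergence refers to the law of the top $k$ paths, for every fixed $k$.

The zero boundary limits were constructed in~\cite{CIW19b} (see Theorem~1.5 there, and the
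summaries in~\cite[\S1]{DLZ} and~\cite[\S2.2]{CG}): there are probability measures $\mu_n^0$
and $\mu_\infty^0$ such that, weakly,
\begin{equation}\label{eq:zero}
\lim_{T\to\infty}\mu^0_{n,T}=\mu^0_n\quad\text{for each $n$}\,,\qquad
\lim_{n\to\infty}\mu^0_n=\lim_{n,T\to\infty}\mu^0_{n,T}=\mu^0_\infty\,.
\end{equation}
As in~\cite{DLZ}, this is our starting point, and the only assumption on $\Theta_n$ is that
\begin{equation}\label{eq:growth}
\fc_n:=\limsup_{r\to\infty}\,r^{-1}\log\Theta_n(\An\cap\{x_1\le r\})<\infty\,.
\end{equation}

\begin{theorem}[{\cite[Theorem~1.1]{DLZ}}]\label{thm:main}
Let $\fa>0$ and $\fb>1$. If $n\ge1$ and $\Theta_n$ satisfies~\eqref{eq:growth}, then
$\mu^\ff_{n,T}$ converges weakly as $T\to\infty$ to $\mu_n^0$, the limit of $\mu^0_{n,T}$.
Consequently, if~\eqref{eq:growth} holds for every $n$, then
\[
\lim_{n\to\infty}\lim_{T\to\infty}\mu^\ff_{n,T}=\mu^0_\infty\,.
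\]
\end{theorem}

\begin{remark}\label{rem:joint}
The main step of the proof is uniform in $n$. It shows that any mixtures of the measures
$\P_n^{\ux,\uy,I_T}$ under which $X_1(\pm T)/T^2\to0$ in probability converge to
$\mu^0_\infty$ as $n,T\to\infty$, at arbitrary relative rates. For Lebesgue $\Theta_n$, this
and a height bound from~\cite{CIW19a} give $\lim_{n,T\to\infty}\mu^\ff_{n,T}=\mu^0_\infty$,
a result of Caputo and Ganguly~\cite{CG}. See the end of Section~\ref{sec:thm}.
\end{remark}

The proof in~\cite{DLZ} shows that the transfer operator is compact, applies the
Krein--Rutman theorem, and expands both measures in eigenfunctions. It then uses
Karlin--McGregor asymptotics to control the expansion as the boundary data approach the tip
of $\An$. The later proof in~\cite{CG}, for Lebesgue $\Theta_n$, goes through a uniqueness
theorem for uniformly tight Gibbs measures, obtained by resampling and coupling. That line
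of work led to a classification of the Gibbs measures~\cite{BCG} and, for large $\fb$, to
exponential decay of correlations~\cite{GW}.

The proof below needs no spectral theory, determinants or mixing estimates. Suppose that the
boundary data are at most $\delta T^2$. Replacing the wall by the parabola $\delta t^2$, and
starting all paths at its two ends, can only raise the ensemble. Seen from the parabola, the
new ensemble has zero boundary conditions and tilts that are smaller by $2\delta$. It is
therefore dominated by the zero boundary ensemble with $\fa-2\delta$ in place of $\fa$,
which is a Brownian rescaling of the original one (Lemma~\ref{lem:sandwich}). A crude
estimate shows that free endpoints have height $O(T)$ (Lemma~\ref{lem:ends}), so we may let
$\delta\to0$. Apart from~\eqref{eq:zero}, the one fact about the model that we quote is its
monotonicity, on which the construction of the zero boundary measures already rests.

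The individual tools are known. Trading a parabolic barrier for an area tilt goes back to
Ferrari and Spohn~\cite{FS05} and is central in~\cite{BCG}. Monotonicity, scaling and the
straightening of a curved floor were used together in~\cite{CIW19a} to bound the height of
the top path. A squeeze between two ensembles of slightly different curvature appears, for
lozenge tilings, in the work of Aggarwal and Huang~\cite{AH}. What seems to be new is the
observation that a floor of vanishing curvature identifies the limit in the present model.
The spectral approach does give information beyond Theorem~\ref{thm:main} that ours does
not, namely an exponential rate for fixed $n$ and a description of $\mu^0_n$ as a diffusion.

\section{Proof of main result}\label{sec:proof}

Vectors and paths are ordered coordinatewise and pointwise. Write $\mu\preceq\nu$ if
$\int F\,\d\mu\le\int F\,\d\nu$ for all bounded, measurable, increasing $F$. This relation
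is preserved by mixtures. By Strassen's theorem, it holds if and only if there is a coupling
of $X\sim\mu$ and $Y\sim\nu$ with $X\le Y$, so it is also preserved by weak limits
(see~\cite{KKO}).

Given a continuous floor $h\ge0$ on $I_T$, tilts $\urho\in(0,\infty)^n$, and
$\ux,\uy\in\An$ with $x_n>h(-T)$ and $y_n>h(T)$, let
$\P_n^{\ux,\uy,I_T}[\,\cdot\mid h,\urho\,]$ be the measure~\eqref{eq:model} with $\rho_i$ in
place of $\fa\fb^{i-1}$, conditioned on $X_n\ge h$ in $I_T$. The monotonicity lemma of
Caputo, Ioffe and Wachtel (\cite[Lemma~1.2]{CIW19a}, \cite[Lemma~2.2]{CIW19b}) states that
if $\ux\le\uu$, $\uy\le\uv$, $g\le h$ and $\ukap\ge\urho$, then
\begin{equation}\label{eq:mono}
\P_n^{\ux,\uy,I_T}[\,\cdot\mid g,\ukap\,]\ \preceq\
\P_n^{\uu,\uv,I_T}[\,\cdot\mid h,\urho\,]\,.
\end{equation}

For $0<\delta<\fa/2$, define a continuous map $\Phi_\delta$ from $\sC(\R;\R^n)$ to itself by
\[
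(\Phi_\delta X)_i(t)=\sigma X_i(t/\sigma^2)+\delta t^2\,,\qquad\text{where}\quad
\sigma=\sigma(\delta)=\Big(\frac{\fa}{\fa-2\delta}\Big)^{1/3}.
\]
The proof rests on the following comparison.

\begin{lemma}\label{lem:sandwich}
Let $n\ge1$, $T>0$ and $0<\delta<\fa/2$. If $\ux,\uy\in\An$ satisfy
$x_1,y_1\le\delta T^2$, then
\[
\mu^0_{n,T}\ \preceq\ \P_n^{\ux,\uy,I_T}\ \preceq\
\mu^0_{n,T/\sigma^2}\circ\Phi_\delta^{-1}\,.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main} modulo Lemma~\ref{lem:sandwich}}
\label{sec:thm}

Fix $n$. Assumption~\eqref{eq:growth} enters only through the next estimate, which is proved
in Section~\ref{sec:ends}.

\begin{lemma}\label{lem:ends}
Under~\eqref{eq:growth}, there is $C=C(\fa,\fb,n,\Theta_n)<\infty$ such that, for all large
$T$, we have $0<\cZ^\ff_{n,T}<\infty$ and
\[
\int e^{X_1(-T)+X_1(T)}\,\mu^\ff_{n,T}(\d X)\le e^{CT}\,.
\]
\end{lemma}

Let $T$ be large, set $\delta=T^{-1/2}$, and let $\nu_T$ be $\mu^\ff_{n,T}$ conditioned on
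the event that $X_1(-T)$ and $X_1(T)$ are both at most $\delta T^2=T^{3/2}$. By
Lemma~\ref{lem:ends} and Markov's inequality, this event fails with probability at most
$e^{CT-T^{3/2}}\to0$. It is therefore enough to show that $\nu_T\to\mu_n^0$.
By~\eqref{eq:free}, $\nu_T$ is a mixture of measures to which Lemma~\ref{lem:sandwich}
applies, so
\begin{equation}\label{eq:squeeze}
\mu^0_{n,T}\ \preceq\ \nu_T\ \preceq\ \mu^0_{n,T/\sigma^2}\circ\Phi_\delta^{-1}\,.
\end{equation}
Let $T\to\infty$ along any sequence, so that $\delta\to0$ and $\sigma\to1$. The left side
of~\eqref{eq:squeeze} tends to $\mu^0_n$ by~\eqref{eq:zero}. So does the right side, because
$\mu^0_{n,T/\sigma^2}\to\mu_n^0$, and $\Phi_{\delta_j}X^{j}\to X$ locally uniformly whenever
$\delta_j\to0$ and $X^{j}\to X$ locally uniformly.

Realize the three laws in~\eqref{eq:squeeze} by paths $L^T\le X^T\le U^T$, gluing two
monotone couplings along $X^T$. The pairs $(L^T,U^T)$ are tight, since both marginals
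converge. Any limit point $(L,U)$ satisfies $L\le U$, and both $L$ and $U$ have law
$\mu^0_n$. Thus $\arctan U_i(t)-\arctan L_i(t)$ is nonnegative with mean zero for every $i$
and $t$, and by continuity $L=U$ almost surely. It follows that
\[
0\le X^T-L^T\le U^T-L^T\to0\qquad\text{locally uniformly, in probability.}
\]
Hence $X^T$ has the same weak limit as $L^T$, that is, $\nu_T\to\mu^0_n$. The second
assertion of the theorem now follows from~\eqref{eq:zero}. \qed

\medskip
To obtain Remark~\ref{rem:joint}, take a sequence of mixtures as described there. Choose
$\delta\to0$ so slowly that $X_1(\pm T)\le\delta T^2$ with probability tending to one, and
condition on this event. Then~\eqref{eq:squeeze} holds, and the argument following it
applies to the top $k$ paths, using the joint limit in~\eqref{eq:zero}. For Lebesgue
$\Theta_n$, the condition on $X_1(\pm T)$ follows from~\cite[Theorem~3.1]{CIW19a}, by which
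the $\mu^\ff_{n,T}$-mean of $\max_{t\in I_T}(X_1(t)-|t|^{1/4})_+$ is bounded uniformly in
$n\geq 1$ and $T\ge1$.

\subsection{Proof of Lemma~\ref{lem:sandwich}}

For $0<\epsilon\le1$, \eqref{eq:mono} gives
$\P_n^{\epsilon\ux,\epsilon\uy,I_T}\preceq\P_n^{\ux,\uy,I_T}$. Letting $\epsilon\downarrow0$
proves the lower bound. For the upper bound, put
\[
h(t)=\delta t^2\,,\qquad z_i=\delta T^2+\sigma\epsilon x_i\,,\qquad
\rho_i=(\fa-2\delta)\fb^{i-1}+2\delta\,.
\]
Then $\uz\ge\ux$ and $\uz\ge\uy$ by hypothesis, while $\rho_i\le\fa\fb^{i-1}$ because
$\fb>1$. By~\eqref{eq:mono},
\begin{equation}\label{eq:raise}
\P_n^{\ux,\uy,I_T}\ \preceq\ \P_n^{\uz,\uz,I_T}[\,\cdot\mid h,\urho\,]\,.
\end{equation}
Let $X$ have the law on the right. We identify it by two changes of variables.

First, set $Y_i=X_i-h$ on $I_T$. Subtracting $h$ from a Brownian bridge with both endpoints
at $\delta T^2+u$ gives a path with both endpoints at $u$. By the Cameron--Martin formula
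and integration by parts, the density of its law with respect to the Brownian bridge from
$u$ to $u$ is, at a path $w$, proportional to
\[
\exp\Big(-\int_{-T}^T h'(t)\,\d w(t)\Big)
=\exp\big(-4\delta Tu+2\delta\,\cA_{I_T}(w)\big)\,.
\]
Moreover, $\cA_{I_T}(X_i)-\cA_{I_T}(Y_i)$ is a constant, and the constraint
$X_1>\dots>X_n\ge h$ becomes $Y\in\Omega_n^{I_T}$, up to the null event $\{\min Y_n=0\}$.
So $Y$ is the ensemble above the flat wall, with boundary data $\sigma\epsilon\ux$ at both
ends and with tilts
\[
\rho_i-2\delta=(\fa-2\delta)\fb^{i-1}=\sigma^{-3}\fa\fb^{i-1}\,.
\]

Second, write $Y(t)=\sigma V(t/\sigma^2)$. The map $Y\mapsto V$ takes Brownian bridges on
$I_T$ to Brownian bridges on $I_{T/\sigma^2}$, preserves the ordering and the wall, and
satisfies $\cA_{I_T}(Y_i)=\sigma^3\cA_{I_{T/\sigma^2}}(V_i)$. Hence $V$ has the original
tilts $\fa\fb^{i-1}$, and its law is $\P_n^{\epsilon\ux,\epsilon\ux,I_{T/\sigma^2}}$.

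We have $X=\Phi_\delta V$ on $I_T$. Outside $I_T$ we have $X\le\Phi_\delta V$, since there
$X(t)$ and $V(t/\sigma^2)$ are continued as constants while $h$ keeps growing.
Thus~\eqref{eq:raise} yields
\[
\P_n^{\ux,\uy,I_T}\ \preceq\
\P_n^{\epsilon\ux,\epsilon\ux,I_{T/\sigma^2}}\circ\Phi_\delta^{-1}\,.
\]
As $\Phi_\delta$ is continuous, letting $\epsilon\downarrow0$ proves the upper bound. \qed

\subsection{Proof of Lemma~\ref{lem:ends}}\label{sec:ends}

By~\eqref{eq:free}, the integral in the lemma equals $N_T/\cZ^\ff_{n,T}$, where
\[
N_T=\int_{\An}\int_{\An}e^{x_1+y_1}Z_n^{\ux,\uy,I_T}\,\Theta_n(\d\ux)\Theta_n(\d\uy)
\ \ge\ \cZ^\ff_{n,T}\,.
\]
It suffices to show that $N_T\le e^{O(T)}$ and $\cZ^\ff_{n,T}\ge e^{-O(T)}$ as $T\to\infty$.

For the first bound, let $\theta=\fc_n+2$, noting that $\fc_n\ge0$, and take
$T\ge\max(1,\theta/\fa)$. All areas are positive on $\Omega_n^{I_T}$, so the weight
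in~\eqref{eq:model} is at most $e^{-(\theta/T)\cA_{I_T}(X_1)}$. The measure
$\bE_n^{\ux,\uy,I_T}$ has mass at most one. Under its normalization, $\cA_{I_T}(X_1)$ is
Gaussian with mean $T(x_1+y_1)$ and variance $2T^3/3$. Therefore
$Z_n^{\ux,\uy,I_T}\le e^{-\theta(x_1+y_1)+\theta^2T/3}$, and
\[
N_T\le e^{\theta^2T/3}\Big(\int_{\An}e^{-(\fc_n+1)x_1}\,\Theta_n(\d\ux)\Big)^2\,.
\]
The last integral is finite by~\eqref{eq:growth}.

For the second bound, fix $\eta>0$ so small that the convex set
\[
D=\{\ux:\ x_1\le1/\eta\,,\ \ x_n\ge2\eta\,,\ \ x_i-x_{i+1}\ge2\eta\ \text{ for }i<n\}
\]
has $\Theta_n(D)>0$. Let $\ux,\uy\in D$, and write $X$ as the linear interpolation from
$\ux$ to $\uy$, which stays in $D$, plus bridges $B_1,\dots,B_n$ from $0$ to $0$. If
$\max|B_i|<\eta$ for all $i$, then $X\in\Omega_n^{I_T}$ and $X_1\le\eta+1/\eta$. The mass of
$\{\max|B_i|<\eta\}$ under $\bE_1^{0,0,I_T}$ is the Dirichlet heat kernel of $(-\eta,\eta)$,
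from $0$ to $0$ in time $2T$. Its sine series is
$\eta^{-1}\sum_{k=1,3,5,\dots}e^{-k^2\pi^2T/(4\eta^2)}$. Keeping only the first term, we get
\[
Z_n^{\ux,\uy,I_T}\ \ge\ \eta^{-n}\exp\Big(-\frac{\|\uy-\ux\|^2}{4T}-\frac{n\pi^2T}{4\eta^2}
-2T(\eta+1/\eta)\sum_{i=1}^n\fa\fb^{i-1}\Big)\ \ge\ e^{-C'T}
\]
for all $T\ge1$, with $C'$ independent of $T$ and of $\ux,\uy\in D$. Hence
$\cZ^\ff_{n,T}\ge\Theta_n(D)^2e^{-C'T}$. \qed

\end{document}
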